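\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\into}{\rightarrowtail}
\newcommand{\prto}{\twoheadrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KKC}{\KK^{\cC}}
\newcommand{\Boot}{\mathfrak{B}}
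\newcommand{\BootC}{\Boot^{\cC}}
\newcommand{\diff}{\mathfrak{d}}
\newcommand{\UHF}{\mathbb{M}_{S^\infty}}
\newcommand{\act}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}

\title[A UCT for actions of fusion categories]{A universal coefficient
theorem for actions of fusion categories on $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Universal Coefficient Theorem for the equivariant Kasparov
category of an arbitrary unitary fusion category. This includes finite
quantum groups and anomalous actions of finite groups. Only the largest
rational integer dividing the global dimension has to be inverted. That
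integer is $1$ for the Fibonacci category and $3$ for the Haagerup
category. We determine exactly which sets of primes suffice. The actions
in the localised bootstrap class are classified up to equivariant
$\KK$-equivalence by modules over a maximal order, and each class
contains an outer action on a Kirchberg algebra. After inverting the norm
of the global dimension, we also characterise the bootstrap class through
crossed products and the Drinfeld centre.
\end{abstract}

\maketitle

\section{Introduction}

Classifying Kirchberg algebras with a symmetry involves two tasks. One
has to reduce isomorphism to equivariant $\KK$-equivalence, and one has to
compute equivariant $\KK$-theory from $\K$-theory. Without symmetry, this
is done by the Kirchberg--Phillips theorem~\cite{Phillips} and the
Universal Coefficient Theorem (UCT) of Rosenberg and Schochet~\cite{RS}.
For a finite group, Gabe and Szab\'o~\cite{GS} have accomplished the first
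task. The second was treated by K\"ohler~\cite{Koehler} for groups of prime
order. Meyer and Nadareishvili treated cyclic groups of square-free
order~\cite{MN2}, and all finite groups after inverting the group
order~\cite{MN}; see also~\cite{BDM} for rational coefficients.

Inclusions of finite index and finite depth lead to more general
symmetries, namely, actions of unitary fusion categories. These include
actions of finite quantum groups and anomalous actions of finite groups.
Arano, Kitamura and Kubota~\cite{AKK} have built a triangulated Kasparov
category $\KKC$ for such a category~$\cC$, as the topological basis for a
classification of inclusions. Chen, Hern\'andez Palomares and
Jones~\cite{CHJ} classify inductive limit actions on AF-algebras by the
ordered $\K$-theory of crossed products by Q-systems.
Kitamura~\cite{Kitamura} shows that countable modules over the fusion ring
come from actions on Kirchberg algebras once a suitable integer is
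inverted. He also treats the categories of $\mathrm{SU}(2)$ at level $p-2$
for odd primes~$p$ in detail. To our knowledge, there has been no theorem
for a general fusion category that computes $\KKC$ or decides when two
such actions are $\KKC$-equivalent. We prove one here.

The proof in~\cite{MN} reduces to cyclic subgroups and then uses
cyclotomic idempotents. Neither step is available for a fusion category.
Instead, we keep all finite-dimensional actions as generators and use that
their endomorphism ring is self-dual for a trace form. For such a ring,
the existence of a UCT turns out to be a question about differents of
number fields. The comparison with a maximal order that we use is
classical for group rings (see~\cite{Jacobinski}). The arithmetic input
consists of Ostrik's theorems on formal codegrees~\cite{O1,O2}. We find
that many primes dividing the norm of the global dimension need not be
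inverted. For some categories the theorem holds over~$\Z$, which never
happens for a non-trivial group.

We need some notation to state the results. Let $\cC$ be a unitary fusion
category. Its global dimension $\dim\cC=\sum_{X\in\Irr\cC}d(X)^2$ is an
algebraic integer. Up to equivalence, $\cC$ has finitely many
indecomposable unitary module categories. Choose Q-systems
$Q_1=\mathbf 1,Q_2,\dotsc,Q_r$ representing them and put
$Q=\bigoplus_i Q_i$. Let $\Lambda$ be the Grothendieck ring of the category
of $Q$-$Q$-bimodules in~$\cC$. A $\cC$-$\Cst$-algebra~$B$ has crossed
products $B\rtimes Q_i$, with $B\rtimes Q_1=B$, and
\[
  F_*(B)=\K_*(B\rtimes Q)=\bigoplus_{i=1}^r\K_*(B\rtimes Q_i)
\]
is a $\Z/2$-graded right $\Lambda$-module. Apart from the order structure,
this is the invariant of~\cite{CHJ}. The \emph{equivariant bootstrap
class} $\BootC$ is the localising subcategory of $\KKC$ generated by the
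actions on finite-dimensional $\Cst$-algebras. We call $B$
\emph{$k$-divisible} if $k\cdot\id_B$ is invertible in $\KKC(B,B)$.

\begin{theorem}
\label{the:UCT_intro}
Let $\cC$ be a unitary fusion category, and let $n$ be the largest
positive integer such that $(\dim\cC)/n$ is an algebraic integer. If
$A\in\BootC$ and $B$ is an $n$-divisible $\cC$-$\Cst$-algebra, then there
is a natural short exact sequence
\begin{equation}
\label{eq:UCT}
  \Ext^1_\Lambda\bigl(F_{*+1}(A),F_*(B)\bigr)\into\KKC(A,B)
  \prto\Hom_\Lambda\bigl(F_*(A),F_*(B)\bigr).
\end{equation}
The ring $\Lambda[1/n]$ is a maximal order. The functor $F_*$ induces a
bijection from the $\KKC$-equivalence classes of $n$-divisible objects of
$\BootC$ to the isomorphism classes of countable $\Z/2$-graded
$\Lambda[1/n]$-modules. Each of these equivalence classes contains an
outer action on a unital Kirchberg algebra.
\end{theorem}

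For a finite group~$G$, we have $n=|G|$, and we recover the UCT
of~\cite{MN}, where the ring is moreover computed up to Morita
equivalence. Theorem~\ref{the:UCT_S} gives a necessary and sufficient
condition on a set of primes for \eqref{eq:UCT} to hold after inverting
it. In particular, every prime divisor of~$n$ must be inverted, except
possibly those that are wildly ramified in the field generated by the
dimensions~$d(X)$. No prime has to be inverted if and only if the fusion
ring of~$\cC$ is the ring of integers of a number field. In that case,
$\K_*(A)$ alone is a complete invariant.

A checkable criterion for membership in the bootstrap class is left open
in~\cite{MN}. Our second theorem gives one for divisible objects. The
Grothendieck ring of the Drinfeld centre $\cZ(\cC)$ acts on every object
of $\KKC$. Let $J\subseteq\K_0(\cZ(\cC))$ be the ideal of elements that
act by zero on all finite-dimensional $\cC$-$\Cst$-algebras. It can be
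computed from fusion rules.

\begin{theorem}
\label{the:criterion}
Let $N\in\Z$ be the norm of $\dim\cC$, and let $A$ be an $N$-divisible
$\cC$-$\Cst$-algebra. Then $A\in\BootC$ if and only if the following two
conditions hold:
\begin{enumerate}
\item $A\rtimes Q_i$ is in the bootstrap class in $\KK$ for
  $i=1,\dotsc,r$;
\item every element of $J$ acts by zero on~$A$.
\end{enumerate}
\end{theorem}

Our classification is up to $\KKC$-equivalence. Passing to cocycle
conjugacy requires an analogue of the theorem of Gabe and Szab\'o for
fusion categories, which we neither prove nor use.

\section{Equivariant $\KK$-theory for a fusion category}
\label{sec:KK}

All $\Cst$-algebras are separable, and $\Mod(A)$ is the category of
countably generated Hilbert $A$-modules. A \emph{$\cC$-$\Cst$-algebra} is a
$\Cst$-algebra~$A$ with a right $\cC$-module structure
$(E,X)\mapsto E\act X$ on $\Mod(A)$. Equivalently, it comes with a tensor
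functor from~$\cC$ to $A$-$A$-correspondences. Functors are
$^*$-functors that are strictly continuous on unit balls, and coherence
isomorphisms are unitary. A functor is \emph{proper} if it preserves
compact operators. The functors ${-}\act X$ are proper. We use the
following results of Arano, Kitamura and Kubota
\cite[Sections 3 and~4]{AKK}.

The group $\KKC(A,B)$ consists of homotopy classes of cycles $(\Phi,T)$.
Here $\Phi\colon\Mod(A)\to\Mod(B)$ is a $\Z/2$-graded module functor, and
$T$ is a family of odd operators $T_E$ on $\Phi(E)$ such that
\begin{gather*}
  T_{E'}\Phi(k)-\Phi(k)T_E,\qquad (T_{E'}^2-1)\Phi(k),\qquad
  (T_{E'}-T_{E'}^*)\Phi(k),\\
  (T_{E'\act X}-T_{E'}\act X)\bigl(\Phi(k)\act X\bigr)
\end{gather*}
are compact for all compact operators $k\colon E\to E'$ and all $X\in\cC$.
We have identified $\Phi(E'\act X)$ with $\Phi(E')\act X$. A proper module
functor is a cycle with $T=0$, and the Kasparov product with it is given
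by composition.

The category $\KKC$ is triangulated and has countable coproducts, given by
$c_0$-direct sums. The suspension $\Sigma=\mathrm C_0(\mathbb R)\otimes{-}$
satisfies Bott periodicity, and the exact triangles come from mapping
cones. For the category of $G$-graded Hilbert spaces, one recovers
$\KK^G$. As in any triangulated category with countable coproducts,
idempotents split and localising subcategories are closed under direct
summands~\cite{Neeman}.

\subsection{Functors on $\KKC$}
\label{sec:functors}

For a $\cC$-$\Cst$-algebra $A$, the exterior product gives a functor
$\KK\to\KKC$, $D\mapsto A\otimes D$. It preserves suspensions, mapping
cones and $c_0$-direct sums. So it is triangulated and preserves countable
coproducts.

A \emph{Q-system} is a $\Cst$-Frobenius algebra $Q$ in~$\cC$. We normalise
its multiplication $\mu_Q$ so that $\mu_Q\mu_Q^*=1$. A \emph{$Q$-module} in
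$\Mod(B)$ is a Hilbert module~$E$ with a unital, associative action
$\mu\colon E\act Q\to E$ such that $\mu^*$ is a $Q$-linear isometry into
the free module $E\act Q$. For any adjointable operator $T$ on~$E$, the
average
\[
  \av(T)=\mu\,(T\act Q)\,\mu^*
\]
is $Q$-linear, being a product of three $Q$-linear maps. It is compact if
$T$ is.

Let $B\rtimes Q$ be the $\Cst$-algebra of compact $Q$-linear operators on
$B\act Q$; compare~\cite{CHJP}. Every $Q$-module $E$ is a summand of
$E\act Q$, and hence of a countable sum of copies of $B\act Q$. Averaging
an approximate unit shows that the compact $Q$-linear operators act
non-degenerately on~$E$. Therefore, the category of $Q$-modules in
$\Mod(B)$ is equivalent to $\Mod(B\rtimes Q)$, and this equivalence
matches the compact operators on both sides \cite[Section~2.1]{AKK}.

The crossed product descends to a functor $\KKC\to\KK$. For an
indecomposable~$Q$, it is the weak Morita equivalence of
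\cite[Section~5]{AKK} followed by the forgetful functor. It also preserves
suspensions, mapping cones and $c_0$-direct sums.

\subsection{The action of the Drinfeld centre}

Let $Z$ be an object of $\cZ(\cC)$. Its unitary half-braiding turns
${-}\act Z$ into a proper module endofunctor of $\Mod(A)$. We write
$[Z]_A\in\KKC(A,A)$ for its class.

\begin{lemma}
\label{lem:centre}
The map $Z\mapsto[Z]_A$ extends to a ring homomorphism
$\K_0(\cZ(\cC))\to\KKC(A,A)$, $z\mapsto z_A$. If $x\in\KKC_*(A,B)$, then
$x\circ z_A=z_B\circ x$.
\end{lemma}

\begin{proof}
Direct sums and tensor products of central objects give direct sums and
composites of module functors. This proves the first claim. Let
$(\Phi,T)$ be a cycle. By naturality of the half-braiding isomorphisms and
the coherence of~$\Phi$, the unitaries $\Phi(E\act Z)\cong\Phi(E)\act Z$
form an isomorphism of module functors. The last condition on a cycle
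says that this isomorphism carries $T_{E\act Z}$ to a locally compact
perturbation of $T_E\act Z$. So the two composite cycles are homotopic.
\end{proof}

\section{Generators for the equivariant bootstrap class}
\label{sec:generators}

\begin{definition}
Let $\BootC$ be the smallest triangulated subcategory of $\KKC$ that is
closed under countable coproducts and contains all finite-dimensional
$\cC$-$\Cst$-algebras. Let $\Boot$ be the usual bootstrap class in $\KK$.
\end{definition}

For a finite group, this is the class of actions that are equivalent to
one on a Type~I $\Cst$-algebra, by \cite[Theorem~3.10]{DEM}.

Up to equivariant Morita equivalence, a finite-dimensional
$\cC$-$\Cst$-algebra is the same as a unitary module category with finitely
many simple objects. Every indecomposable one is the category of left
modules in~$\cC$ over a Q-system~\cite{NY}. There are only finitely many
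of them by \cite[Corollary~2.35]{ENO} and the uniqueness of unitary
structures~\cite{Reutter}. Choose $Q_1=\mathbf1,Q_2,\dotsc,Q_r$ and
$Q=\bigoplus Q_i$ as in the introduction. Let $\cM$ be the category of left
$Q$-modules in~$\cC$, and let $P$ be the corresponding finite-dimensional
$\cC$-$\Cst$-algebra. Then the single object $P$ generates $\BootC$.

Let $\cE$ be the category of $Q$-$Q$-bimodules in~$\cC$. It is a unitary
multifusion category, and $y\mapsto y\otimes_Q{-}$ identifies it with the
category of module endofunctors of~$\cM$. Its Grothendieck ring is
$\Lambda$. The classes $1_i=[Q_i]$ are orthogonal idempotents with sum~$1$.
The corner $1_i\Lambda1_i$ is the fusion ring of the category $\cC_i$ of
$Q_i$-$Q_i$-bimodules. We have $\cC_1=\cC$, and $\dim\cC_i=\dim\cC$ for
all~$i$ by \cite[Theorem~2.15]{ENO}.

The next result is a version of the Green--Julg Theorem.

\begin{proposition}
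\label{pro:Green_Julg}
There is an isomorphism $\KKC_*(P,B)\cong\K_*(B\rtimes Q)$, natural for
proper module functors in the variable~$B$.
\end{proposition}

\begin{proof}
Module functors $\Phi\colon\Mod(P)\to\Mod(B)$ are determined by their
restrictions to~$\cM$, and they are equivalent to $Q$-modules in $\Mod(B)$.
The module attached to $\Phi$ is $E=\Phi(Q)$ with $\mu=\Phi(\mu_Q)$.
Conversely, $\Phi(m)=E\act_Q m$.

Let $(\Phi,T)$ be a cycle. All morphisms in $\cM$ are compact. Hence $T_Q$
is a self-adjoint unitary modulo compact operators, and
$T_Q\mu-\mu(T_Q\act Q)$ is compact. So is
\[
  T_Q-\av(T_Q)=\bigl(T_Q\mu-\mu(T_Q\act Q)\bigr)\mu^*.
\]
Thus $(E,\av(T_Q))$ is a cycle for $\KK(\C,B\rtimes Q)$.

Conversely, such a cycle $(E,T')$ gives a cycle for $\KKC(P,B)$ with the
operators $T'\act_Q m$. Starting with $(E,T')$ and applying both
constructions gives back $(E,T')$. Starting with $(\Phi,T)$ gives the
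operators $\av(T_Q)\act_Q m$. They differ from $T_m$ by compact operators
if $m=Q\otimes X$, by the last condition on a cycle. The same follows for
all $m\in\cM$, because $m$ is a summand of $Q\otimes m$. So the new cycle
is homotopic to the old one.

Both constructions also apply to homotopies, since
$\mathrm C([0,1],B)\rtimes Q=\mathrm C([0,1],B\rtimes Q)$. They commute with
proper module functors. The odd case follows by suspending~$B$.
\end{proof}

\begin{corollary}
\label{cor:invariant}
There is a ring isomorphism $\KKC_0(P,P)\cong\Lambda$, and
$\KKC_1(P,P)=0$. The functor $F_*=\KKC_*(P,{-})$ takes values in countable
$\Z/2$-graded right $\Lambda$-modules and preserves countable coproducts.
If $A\in\BootC$ and $F_*(A)=0$, then $A\cong0$.
\end{corollary}

\begin{proof}
The algebra $P\rtimes Q$ is finite-dimensional, and its category of
finitely generated modules is~$\cE$. Proposition~\ref{pro:Green_Julg} maps
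the class of the functor $y\otimes_Q{-}$ to the class of~$y$. This gives
the first claim. The second follows because ${-}\rtimes Q$ preserves
separability and $c_0$-direct sums. If $F_*(A)=0$, then the objects $D$
with $\KKC_*(D,A)=0$ form a localising subcategory that contains~$P$. So
it contains~$A$, and $\id_A=0$.
\end{proof}

\begin{corollary}
\label{cor:bootstrap_functors}
If $A\in\BootC$, then $A\rtimes Q\in\Boot$. If $D\in\Boot$, then
$P\otimes D\in\BootC$.
\end{corollary}

\begin{proof}
Both functors are triangulated and preserve countable coproducts. They map
the generators $P$ and $\C$ to finite-dimensional algebras.
\end{proof}

\section{Localisation}
\label{sec:localisation}

\subsection{Inverting a set of primes}

We localise in the same way as~\cite[Section~4]{MN}. Let $S$ be a set of
primes, possibly empty. Put $R=\Z[S^{-1}]$ and
$\Lambda_S=\Lambda\otimes R$. An object of $\KKC$ is
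\emph{$S$-divisible} if it is $p$-divisible for all $p\in S$. Let $\UHF$ be
the UHF algebra of type $\prod_{p\in S}p^\infty$, and write
$A_S=A\otimes\UHF$.

\begin{lemma}
\label{lem:localisation}
The $S$-divisible objects form a localising subcategory. The object $A_S$
is $S$-divisible, and $F_*(A_S)\cong F_*(A)\otimes R$. If $B$ is
$S$-divisible, then $A\to A_S$ induces an isomorphism
$\KKC(A_S,B)\cong\KKC(A,B)$. If $A\in\BootC$, then $A_S\in\BootC$, and $A$
is $S$-divisible if and only if $F_*(A)$ is an $R$-module.
\end{lemma}

\begin{proof}
By the Yoneda Lemma, $B$ is $S$-divisible if and only if $\KKC_*(D,B)$ is
an $R$-module for all~$D$. So the Five Lemma shows that $S$-divisibility
passes to cones. It passes to coproducts because a coproduct of
isomorphisms is an isomorphism.

Let $(p_k)$ be a sequence in $S$ in which each prime occurs infinitely
often; take $p_k=1$ if $S$ is empty. In $\KK$, the algebra $\UHF$ is
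$S$-divisible and is the homotopy colimit of
$\C\xrightarrow{p_1}\C\xrightarrow{p_2}\dotsb$. Apply $A\otimes{-}$. Then
$A_S$ is $S$-divisible and is the homotopy colimit of
$A\xrightarrow{p_1}A\xrightarrow{p_2}\dotsb$. This gives the formula for
$F_*(A_S)$ and shows that $A_S\in\BootC$ if $A\in\BootC$. The Milnor
sequence gives the claim about $\KKC(A_S,B)$. Finally, if $A\in\BootC$,
then the cone of $p\cdot\id_A$ lies in $\BootC$. By
Corollary~\ref{cor:invariant}, it vanishes if and only if $p$ is
invertible on $F_*(A)$.
\end{proof}

\subsection{Homological algebra in the localisation}

Call an object $X$ \emph{projective} if it is a direct summand of a
countable coproduct of copies of $P_S$ and $\Sigma P_S$. Such an object is
$S$-divisible and lies in $\BootC$. If $B$ is $S$-divisible, then
\begin{equation}
\label{eq:projective}
  \KKC(X,B)\cong\Hom_\Lambda\bigl(F_*(X),F_*(B)\bigr).
\end{equation}
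Indeed, both sides are $F_0(B)$ for $X=P_S$, and the isomorphism passes to
suspensions, coproducts and summands. Since idempotents split, every
countable graded projective $\Lambda_S$-module is isomorphic to $F_*(X)$
for a projective object~$X$.

A ring is (right) \emph{hereditary} if its right ideals are projective.
Then all submodules of projective right modules are projective. The first
half of the next proposition is a standard argument;
see~\cite{MeyerNest}.

\begin{proposition}
\label{pro:UCT_hereditary}
Assume that $\Lambda_S$ is hereditary. Then there is a natural exact
sequence~\eqref{eq:UCT} for $A\in\BootC$ and $S$-divisible~$B$. Moreover,
$F_*$ induces a bijection between the isomorphism classes of $S$-divisible
objects in $\BootC$ and those of countable $\Z/2$-graded
$\Lambda_S$-modules.

Conversely, assume that for each $S$-divisible $A\in\BootC$, every
endomorphism of $F_*(A)$ lifts to $\KKC(A,A)$. Then $\Lambda_S$ is
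hereditary.
\end{proposition}

\begin{proof}
Let $\Lambda_S$ be hereditary, and let $W$ be a countable graded
$\Lambda_S$-module. It has a projective resolution of length~$1$ by
countable modules. By~\eqref{eq:projective}, this lifts to a morphism
$g\colon X_1\to X_0$ between projective objects. Embed $g$ in an exact
triangle
\begin{equation}
\label{eq:triangle}
  X_1\xrightarrow{g}X_0\xrightarrow{a}C\xrightarrow{\partial}\Sigma X_1.
\end{equation}
Then $C$ is an $S$-divisible object of $\BootC$ with $F_*(C)\cong W$.

Let $A$ be another such object. The surjection
$F_*(X_0)\to W\cong F_*(A)$ lifts to a morphism $X_0\to A$, whose composite
with $g$ vanishes by~\eqref{eq:projective}. So it factors through a
morphism $C\to A$, which induces an isomorphism on~$F_*$. Its cone
vanishes by Corollary~\ref{cor:invariant}. This proves the classification.

Now let $A\in\BootC$ be arbitrary and take $W=F_*(A)\otimes R$. Then
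$C\cong A_S$, so that $\KKC(C,B)\cong\KKC(A,B)$. Apply $\KKC({-},B)$
to~\eqref{eq:triangle} and use~\eqref{eq:projective}. This exhibits
$\KKC(A,B)$ as an extension of $\Hom_{\Lambda_S}(W,F_*(B))$ by
$\Ext^1_{\Lambda_S}(W_{*+1},F_*(B))$. These are the outer groups
in~\eqref{eq:UCT} because $R$ is flat over~$\Z$. Naturality follows by
comparing resolutions, as in~\cite{MeyerNest}.

For the converse, take a right ideal in $\Lambda_S$. It is finitely
generated, so it is the image of a module map
$\Lambda_S^k\to\Lambda_S$. Lift this to $g\colon X_1=P_S^{\,k}\to X_0=P_S$
and form the triangle~\eqref{eq:triangle}. Since $F_1(P_S)=0$, the map
$\partial$ identifies $F_1(C)$ with the kernel of $\Lambda_S^k\to\Lambda_S$.
By assumption, some $u\in\KKC(C,C)$ acts as $0$ on $F_0(C)$ and as the
identity on $F_1(C)$. Then $ua=0$ by~\eqref{eq:projective}. So
$u=w\partial$ for some $w\colon\Sigma X_1\to C$. Thus $F_1(w)$ is a
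retraction of $\Lambda_S^k$ onto the kernel. Hence the given right ideal is
projective.
\end{proof}

\section{Localisation at the global dimension}
\label{sec:dimension}

We are going to decide when $\Lambda_S$ is hereditary. The simple objects
of $\cE$ form a $\Z$-basis of~$\Lambda$, and duality gives an
anti-involution $b\mapsto b^*$ that permutes this basis. Let
$t\colon\Lambda\to\Z$ be the sum of the coefficients of $1_1,\dotsc,1_r$.
Frobenius reciprocity says that
\begin{equation}
\label{eq:dual_bases}
  t(b^*c)=\dim\Hom(b,c)=\delta_{b,c}\qquad\text{for }b,c\in\Irr\cE.
\end{equation}
So $t$ is a trace, and $t(x^*x)>0$ for $0\neq x\in\Lambda\otimes\Q$. Hence
$\Lambda\otimes\Q$ is semisimple. Write it as a product of simple algebras
$D_\kappa$ with centres $K_\kappa$ and reduced traces
$\trd_\kappa\colon D_\kappa\to K_\kappa$. Since $t$ is a non-degenerate
trace, there are unique $f_\kappa\in K_\kappa^\times$ with
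\begin{equation}
\label{eq:trace}
  t(x)=\sum_\kappa\Tr_{K_\kappa/\Q}\bigl(f_\kappa^{-1}\trd_\kappa(x)\bigr).
\end{equation}
Let $\cO_\kappa$ be the integral closure of $R$ in $K_\kappa$, and let
$\diff_\kappa\subseteq\cO_\kappa$ be its different over~$R$. Let
$K_\cC\subseteq\mathbb R$ be the number field generated by the
dimensions~$d(X)$ for $X\in\cC$. Define $n$ as in
Theorem~\ref{the:UCT_intro}.

\begin{theorem}
\label{the:UCT_S}
The following are equivalent for a set of primes~$S$:
\begin{enumerate}
\item\label{it:UCT} there is an exact sequence~\eqref{eq:UCT}, with the
  quotient map induced by $F_*$, for all $A\in\BootC$ and all
  $S$-divisible~$B$;
\item\label{it:lift} for all $S$-divisible $A\in\BootC$, every endomorphism
  of $F_*(A)$ lifts to $\KKC(A,A)$;
\item\label{it:hereditary} $\Lambda_S$ is hereditary;
\item\label{it:maximal} $\Lambda_S$ is a maximal $R$-order;
\item\label{it:different} $f_\kappa\cO_\kappa=\diff_\kappa$ for
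  all~$\kappa$.
\end{enumerate}
These conditions hold if $S$ contains the prime divisors of~$n$. They
imply that $S$ contains every prime divisor of~$n$ that is unramified or
tamely ramified in~$K_\cC$.
\end{theorem}

Proposition~\ref{pro:UCT_hereditary} shows that the first three conditions
are equivalent. The rest of the proof occupies the next three statements.
We first recall the arithmetic facts that we need.

Let $\chi$ be an irreducible complex character of a fusion ring. Its
\emph{formal codegree} is the scalar by which the central element
$\sum_b\chi(b)b^*$ acts in the corresponding representation. Ostrik has
shown that the formal codegrees of a fusion category are algebraic
integers that divide its global dimension \cite[Corollary~2.14]{O2}. He has
also shown that the global dimension generates a Galois invariant ideal in
the ring of all algebraic integers \cite[Corollary~1.4]{O1}.

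\begin{lemma}
\label{lem:codegrees}
Each $f_\kappa$ is an algebraic integer, and all its images in $\C$ divide
$\dim\cC$. There is an index $\kappa_0$ with
$1_1D_{\kappa_0}1_1\cong K_{\kappa_0}\cong K_\cC$, such that $f_{\kappa_0}$
corresponds to $\dim\cC$.
\end{lemma}

\begin{proof}
Choose $i$ so that $1_i$ has non-zero image in $D_\kappa$. Then
$1_iD_\kappa1_i$ is a simple factor of $\K_0(\cC_i)\otimes\Q$. Its centre is
$K_\kappa$ and its reduced trace is the restriction of $\trd_\kappa$. So
each embedding $\sigma\colon K_\kappa\to\C$ gives an irreducible character
$\chi=\sigma\circ\trd_\kappa$ of $\K_0(\cC_i)$. By~\eqref{eq:dual_bases},
the element $c=\sum_{b\in\Irr\cC_i}\chi(b)b^*$ satisfies $t(cx)=\chi(x)$
for all $x\in\K_0(\cC_i)$. By~\eqref{eq:trace}, it is therefore
$\sigma(f_\kappa)$ times the central idempotent of~$\chi$. Thus
$\sigma(f_\kappa)$ is a formal codegree of $\cC_i$, and it divides
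$\dim\cC_i=\dim\cC$. For the second claim, take $i=1$ and the dimension
character. It maps $\K_0(\cC)\otimes\Q$ onto $K_\cC$, and its formal
codegree is $\sum_X d(X)^2$.
\end{proof}

We use some standard facts about orders over Dedekind
domains~\cite{Reiner}. The order $\Lambda_S$ is contained in a maximal
order $\Gamma=\prod_\kappa\Gamma_\kappa$, and $\Gamma_\kappa$ has centre
$\cO_\kappa$. Maximal orders are hereditary, and the non-zero two-sided
ideals of $\Gamma_\kappa$ are invertible. Moreover,
\begin{equation}
\label{eq:trd_onto}
  \trd_\kappa(\Gamma_\kappa)=\cO_\kappa.
\end{equation}
This may be checked after completing at a prime. There $\Gamma_\kappa$
becomes a matrix algebra over the maximal order in a division algebra.
That order contains the integers of an unramified maximal subfield, on
which the trace is surjective (see \cite[Sections 14 and~17]{Reiner}).

For a full $R$-lattice $L\subseteq\Lambda\otimes\Q$, let
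$L^\#=\{x\mid t(xL)\subseteq R\}$. Equation~\eqref{eq:dual_bases} says that
$\Lambda_S^\#=\Lambda_S$. Together with \eqref{eq:trace}
and~\eqref{eq:trd_onto}, this gives
\begin{equation}
\label{eq:sandwich}
  \prod_\kappa f_\kappa\diff_\kappa^{-1}\Gamma_\kappa
  \subseteq\Gamma^\#\subseteq\Lambda_S\subseteq\Gamma.
\end{equation}
In particular, $f_\kappa\diff_\kappa^{-1}\subseteq
\Gamma_\kappa\cap K_\kappa=\cO_\kappa$. That is,
\begin{equation}
\label{eq:different_divides}
  f_\kappa\in\diff_\kappa\qquad\text{for all }\kappa.
\end{equation}

\begin{proposition}
\label{pro:orders}
Conditions \eqref{it:hereditary}, \eqref{it:maximal} and
\eqref{it:different} in Theorem~\ref{the:UCT_S} are equivalent.
\end{proposition}

\begin{proof}
If \eqref{it:different} holds, then the outer terms in~\eqref{eq:sandwich}
coincide, so $\Lambda_S=\Gamma$. If $\Lambda_S=\Gamma$, then $\Lambda_S$ is
hereditary. In addition, $t(\Gamma_\kappa)\subseteq R$, which means
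$\Tr_{K_\kappa/\Q}(f_\kappa^{-1}\cO_\kappa)\subseteq R$
by~\eqref{eq:trd_onto}. So $f_\kappa^{-1}\in\diff_\kappa^{-1}$. Together
with~\eqref{eq:different_divides}, this gives~\eqref{it:different}.

It remains to show that a hereditary $\Lambda_S$ is equal to~$\Gamma$. Some
non-zero integer multiple of $\Gamma$ is a right ideal in $\Lambda_S$. So
$\Gamma$ is a finitely generated projective right $\Lambda_S$-module. The
module maps $\Gamma\to\Lambda_S$ are the left multiplications by those $x$
with $x\Gamma\subseteq\Lambda_S$. Since $\Lambda_S=\Lambda_S^\#$, these $x$
are exactly the elements of $\Gamma^\#$. The Dual Basis Lemma provides
$\gamma_j\in\Gamma$ and $x_j\in\Gamma^\#$ with $\sum_j\gamma_jx_j=1$. But
$\Gamma^\#$ is a $\Gamma$-bimodule. Hence $1\in\Gamma^\#$ and
$\Gamma\subseteq\Gamma^\#\subseteq\Lambda_S$.
\end{proof}

\begin{lemma}
\label{lem:tame}
Condition~\eqref{it:different} holds if $S$ contains all prime divisors
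of~$n$. It fails if some prime $p\notin S$ divides $n$ and is at most
tamely ramified in~$K_\cC$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime of $K_\kappa$ above a rational prime
$p\notin S$, with ramification index~$e$. Then
$\ord_{\mathfrak p}\diff_\kappa\ge e-1$, with equality if and only if
$\mathfrak p$ is at most tamely ramified
\cite[Chapter~III, Proposition~13]{Serre}.

Assume $p\nmid n$. Then $(\dim\cC)/p$ is not an algebraic integer. So
$v(\dim\cC)<1$ for some valuation $v$ on $\overline\Q$ with $v(p)=1$. The
ideal generated by $\dim\cC$ is Galois invariant, so this inequality holds
for every such valuation. By Lemma~\ref{lem:codegrees}, it follows that
$\ord_{\mathfrak p}f_\kappa<e$. Now \eqref{eq:different_divides} gives
\[
  e-1\le\ord_{\mathfrak p}\diff_\kappa\le\ord_{\mathfrak p}f_\kappa\le e-1.
\]
So both orders are equal. This proves the first claim.

For the second claim, take $\kappa=\kappa_0$. Then
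$\ord_{\mathfrak p}f_{\kappa_0}\ge e>\ord_{\mathfrak p}\diff_{\kappa_0}$.
\end{proof}

This finishes the proof of Theorem~\ref{the:UCT_S}. Together with
Proposition~\ref{pro:UCT_hereditary}, it proves
Theorem~\ref{the:UCT_intro}, except for the statement about Kirchberg
algebras. That statement is proved in Section~\ref{sec:Kirchberg}.

Many of the crossed products in $F_*$ are usually redundant. The following
corollary replaces the reduction to cyclic subgroups for a finite group.

\begin{corollary}
\label{cor:fewer_generators}
Assume the conditions in Theorem~\ref{the:UCT_S}. Let $e=\sum_{i\in I}1_i$
for a subset $I\subseteq\{1,\dotsc,r\}$, and assume that $e$ has non-zero
image in every $D_\kappa$. Then the UCT and the classification remain
valid if $\Lambda$ is replaced by $e\Lambda e$ and $F_*(B)$ by
$\bigoplus_{i\in I}\K_*(B\rtimes Q_i)$.
\end{corollary}

\begin{proof}
The ideal $\Lambda_Se\Lambda_S$ is idempotent. It is also invertible, since
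$\Lambda_S$ is maximal and the ideal is non-zero in each factor. So it is
all of $\Lambda_S$. Thus $W\mapsto We$ is an equivalence from
$\Lambda_S$-modules to $e\Lambda_Se$-modules.
\end{proof}

\begin{remark}
\label{rem:Lagrangian}
The hypothesis on $e$ can be read off from the Drinfeld centre. Each $Q_i$
determines a Lagrangian algebra $L_i$ in $\cZ(\cC)$. By \cite[Theorems 2.5
and 2.13, Remark~2.19]{O2}, the irreducible complex representations $V$ of
$\Lambda$ correspond bijectively to the simple objects $Z$ that occur in
some~$L_i$. The multiplicity of $Z$ in $L_i$ is $\dim 1_iV$, the formal
codegree of $V$ is $(\dim\cC)/d(Z)$, and $Z$ has trivial twist. So the
hypothesis says that each of these objects $Z$ occurs in $L_i$ for some
$i\in I$.
\end{remark}

Next we determine when no localisation is needed. A related result of
Schopieray says that the fusion ring is commutative if some formal
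codegree is not divisible by any integer greater than~$1$
\cite[Corollary~4.6]{Schopieray}.

\begin{corollary}
\label{cor:integral}
The UCT~\eqref{eq:UCT} holds for all $A\in\BootC$ and all $B$ if and only if
$\K_0(\cC)$ is isomorphic to the ring of integers of a number field. This
is the case if $n=1$. If it is the case, then there are natural exact
sequences
\[
  \Ext^1_{\K_0(\cC)}\bigl(\K_{*+1}(A),\K_*(B)\bigr)\into\KKC(A,B)\prto
  \Hom_{\K_0(\cC)}\bigl(\K_*(A),\K_*(B)\bigr),
\]
and $\K_*$ classifies the objects of $\BootC$ by countable $\Z/2$-graded
$\K_0(\cC)$-modules.
\end{corollary}

\begin{proof}
Take $S=\emptyset$. Let $e_0$ be the unit of $D_{\kappa_0}$. We first show
that $e_0\in\Lambda$ implies $e_0=1$. The argument is the usual one for
idempotents in integral group rings. The element $x=e_01_i$ is a central
idempotent in the fusion ring $\K_0(\cC_i)$. It is self-adjoint because
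$t$ is positive definite. Write $x=\sum x_bb$ with $x_b\in\Z$. Then
$x_{1_i}=t(x)=t(x^*x)=\sum x_b^2$. So $x=0$ or $x=1_i$. Let $b$ be a simple
$Q_i$-$Q_1$-bimodule. Then $b^*b\in\K_0(\cC)$ has positive dimension. So
$b^*xb=e_0b^*b\neq0$, and $x=1_i$. This holds for all~$i$, so $e_0=1$.

If the UCT holds, then $\Lambda$ is maximal and contains~$e_0$. So
$\kappa_0$ is the only index. The order $\K_0(\cC)=1_1\Lambda1_1$ in
$K_\cC$ contains $\cO_{\kappa_0}$, and hence is equal to it.

Conversely, let $\K_0(\cC)$ be a ring of integers. It is then
$\cO_{\kappa_0}$. It is self-dual for $t$ by~\eqref{eq:dual_bases}, which
means that $f_{\kappa_0}$ generates $\diff_{\kappa_0}$. Then
\eqref{eq:sandwich} gives $e_0\in\Lambda$. So $\kappa_0$ is again the only
index, and condition~\eqref{it:different} holds.

The remaining claims follow from Theorem~\ref{the:UCT_S} and
Corollary~\ref{cor:fewer_generators} with $e=1_1$.
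\end{proof}

\section{Recognising objects of the bootstrap class}
\label{sec:criterion}

In this section, we prove Theorem~\ref{the:criterion}. Define
\[
  \zeta\colon\K_0(\cZ(\cC))\to\Lambda,\qquad\zeta(z)=z_P.
\]
Then $J=\ker\zeta$. The map $\zeta$ is induced by the equivalence
$\cZ(\cC)\simeq\cZ(\cE)$ followed by the forgetful functor to~$\cE$. By
Lemma~\ref{lem:centre}, $z_A$ acts on $F_*(A)$ as multiplication by
$\zeta(z)$.

We recall the adjoint $I\colon\cE\to\cZ(\cC)$ of this forgetful functor
(see~\cite{Izumi1,Mueger} and \cite[Proposition~5.4]{ENO}). For $m\in\cM$,
let $\overline m$ be the dual right $Q$-module. Frobenius reciprocity,
normalised by square roots of dimensions, gives unitaries
\begin{equation}
\label{eq:LR}
  \bigoplus_{m\in\Irr\cM}(X\otimes\overline m)\boxtimes m\cong
  \bigoplus_{m\in\Irr\cM}\overline m\boxtimes(m\otimes X)
\end{equation}
that are natural and multiplicative in $X\in\cC$. For $y\in\cE$, we have
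\[
  I(y)=\bigoplus_{m\in\Irr\cM}\overline m\otimes_Qy\otimes_Qm.
\]
Its half-braiding is the image of~\eqref{eq:LR} under
$u\boxtimes w\mapsto u\otimes_Qy\otimes_Qw$. As an object of $\cZ(\cE)$,
it has the underlying object $\bigoplus_{b\in\Irr\cE}b^*\otimes_Q
y\otimes_Q b$. This and the projection formula give
\begin{equation}
\label{eq:induction}
  \zeta(I(y))=\sum_{b\in\Irr\cE}b^*yb,\qquad I(y)\cdot z=I(y\,\zeta(z))
\end{equation}
for $y\in\Lambda$ and $z\in\K_0(\cZ(\cC))$.

\begin{lemma}
\label{lem:factorisation}
For $y\in\cE$, the class $[I(y)]_A$ factors through
$(A\rtimes Q)\otimes P$, where $\cC$ acts only on the factor~$P$.
\end{lemma}

\begin{proof}
Identify $\Mod(A\rtimes Q)$ with the category of $Q$-modules in $\Mod(A)$.
There are proper functors
\begin{align*}
  \Mod(A)&\to\Mod\bigl((A\rtimes Q)\otimes P\bigr),&
  E&\mapsto\bigoplus_{m\in\Irr\cM}
    \bigl(E\act(\overline m\otimes_Qy)\bigr)\boxtimes m,\\
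  \Mod\bigl((A\rtimes Q)\otimes P\bigr)&\to\Mod(A),&
  E'\boxtimes m&\mapsto E'\act_Qm.
\end{align*}
The second is a module functor by associativity, and the
unitaries~\eqref{eq:LR} make the first one a module functor. Their
composite is ${-}\act I(y)$. Its module structure is the one defined by
the half-braiding of $I(y)$.
\end{proof}

Now let $S$ be the set of prime divisors of~$N$. The next lemma is a form
of Higman's criterion for separable algebras.

\begin{lemma}
\label{lem:idempotent}
There is $y\in\Lambda_S$ such that
$\varepsilon=I(y)\in\K_0(\cZ(\cC))\otimes R$ is idempotent,
$\zeta(\varepsilon)=1$, and $1-\varepsilon$ generates the ideal
$J\otimes R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:codegrees}, each $f_\kappa$ is a unit in $\cO_\kappa$. So
\eqref{eq:different_divides} implies
$f_\kappa\cO_\kappa=\diff_\kappa$, and $\Lambda_S=\Gamma$.
By~\eqref{eq:trd_onto}, there is $y\in\Lambda_S$ with
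$\trd_\kappa(y)=f_\kappa^{-1}$ for all~$\kappa$.

The bases $(b)$ and $(b^*)$ are dual for~$t$, and $\sum_bb^*yb$ does not
depend on the choice of dual bases. We compute it in $\Lambda\otimes\C$
using matrix units. On a matrix algebra with the trace $f^{-1}\Tr$, the
basis dual to $(e_{jk})$ is $(fe_{kj})$, and
$\sum_{j,k}fe_{kj}ye_{jk}=f\Tr(y)$. Thus the component of $\sum_bb^*yb$ in
$D_\kappa$ is $f_\kappa\trd_\kappa(y)=1$. So $\zeta(\varepsilon)=1$
by~\eqref{eq:induction}, and $1-\varepsilon\in J\otimes R$. The second
formula in~\eqref{eq:induction} gives $\varepsilon j=0$ for all
$j\in J\otimes R$. Hence $\varepsilon(1-\varepsilon)=0$ and
$j=(1-\varepsilon)j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:criterion}]
Since $A$ is $S$-divisible, $\K_0(\cZ(\cC))\otimes R$ acts on it. By
Lemma~\ref{lem:idempotent}, the second condition in the theorem is
equivalent to $\varepsilon_A=\id_A$.

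Let $A\in\BootC$. The first condition holds by
Corollary~\ref{cor:bootstrap_functors}. The idempotent
$\id_A-\varepsilon_A$ acts by zero on $F_*(A)$ because
$\zeta(\varepsilon)=1$. Its image is an object of $\BootC$ on which $F_*$
vanishes. So it is zero by Corollary~\ref{cor:invariant}.

Conversely, assume both conditions. Then $(A\rtimes Q)\otimes P\in\BootC$
by Corollary~\ref{cor:bootstrap_functors}. By
Lemma~\ref{lem:factorisation}, $\id_A=\varepsilon_A$ is an $R$-linear
combination of morphisms that factor through this object. So $A$ is a
direct summand of a finite sum of copies of it. Thus $A\in\BootC$.
\end{proof}

\section{Actions on Kirchberg algebras}
\label{sec:Kirchberg}

We use the following result to turn $\KKC$-classes into outer actions.

\begin{theorem}[{Kitamura \cite[Theorem~1.1]{Kitamura}}]
\label{the:Kitamura}
Every action of $\cC$ on a separable, nuclear $\Cst$-algebra is
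$\KKC$-equivalent to an outer action on a unital Kirchberg algebra.
\end{theorem}

\begin{lemma}
\label{lem:nuclear_model}
Assume the conditions in Theorem~\ref{the:UCT_S}. Then each $S$-divisible
object of $\BootC$ is isomorphic to $C\otimes\UHF$ for a
$\cC$-$\Cst$-algebra $C$ of Type~I.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:UCT_hereditary}, it is enough to realise a given
countable $\Lambda_S$-module~$W$, concentrated in a single degree, by such
an algebra in $\BootC$. Choose a resolution $\Pi\into L\prto W$ with $L$
countable and free. Then $\Pi$ is projective. Adding a free module of
countably infinite rank to both $\Pi$ and $L$ makes $\Pi$ free as well, by
the Eilenberg swindle. So $W$ is the cokernel of an injective,
column-finite matrix $g$ over $\Lambda_S$. After multiplying each column by
a unit of~$R$, we may assume that $g$ has entries in~$\Lambda$.

Write $g=g_+-g_-$, where $g_\pm$ are column-finite matrices of classes of
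objects of~$\cE$. They define proper module endofunctors for
$X=\bigoplus_{\mathbb N}P$. The reflection $\rho$ of
$\mathrm C_0(\mathbb R)$ has the class $-1$. So $\Sigma g$ is the class of
the proper module functor $(\id\otimes g_+)\oplus(\rho\otimes g_-)$ on
$\Mod(\Sigma X)$. Its mapping cone $C$ is an extension of Type~I
$\Cst$-algebras and lies in $\BootC$. The long exact sequence shows that
$F_*(C\otimes\UHF)$ is $W$, concentrated in one degree. We suspend $C$ if
necessary.
\end{proof}

Lemma~\ref{lem:nuclear_model} and Theorem~\ref{the:Kitamura} complete the
proof of Theorem~\ref{the:UCT_intro}. The Kirchberg algebras obtained in
this way satisfy the ordinary UCT by
Corollary~\ref{cor:bootstrap_functors}.

\begin{corollary}
Every countable $\Z/2$-graded $\K_0(\cC)[1/n]$-module is the $\K$-theory
of an outer action of $\cC$ on a unital Kirchberg algebra in~$\Boot$.
\end{corollary}

\begin{proof}
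Given such a module $W$, apply Theorem~\ref{the:UCT_intro} to
$W\otimes_{\K_0(\cC)}1_1\Lambda$. Its component at the idempotent $1_1$
is~$W$.
\end{proof}

Thus the constant in \cite[Theorem~1.3]{Kitamura} may always be taken to
be~$n$.

\begin{example}
Let all dimensions $d(X)$ be integers. This covers the representation
categories of finite quantum groups and the categories of $G$-graded
Hilbert spaces twisted by a $3$-cocycle. Then $K_\cC=\Q$ and
$n=N=\dim\cC$. So the UCT holds after inverting $S$ if and only if $S$
contains all prime divisors of $\dim\cC$. In particular, no prime may be
omitted in the localisation in~\cite{MN}.

Take $G=\Z/p$ for a prime $p$. If the $3$-cocycle is cohomologically
non-trivial, then the regular module category is the only indecomposable
one. So the $p$-divisible anomalous actions in the bootstrap class are
classified by $\K_*(A)$ as a graded $\Z[1/p][G]$-module. If the cocycle is
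trivial, then $\K_0(\cZ(\cC))=\Z[G\times\widehat G]$, and
$J=((1-g)(1-\chi))$ for generators $g\in G$ and $\chi\in\widehat G$.
Indeed, on the two generators $\C$ and $\mathrm C(G)$, the centre acts
through the two projections to $\Z[\widehat G]$ and $\Z[G]$. So a
$p$-divisible action belongs to the bootstrap class if and only if $A$ and
$A\rtimes G$ are in $\Boot$ and $(1-g)(1-\chi)$ vanishes in $\KK^G(A,A)$.
\end{example}

\begin{example}
Let $p\ge5$ be a prime, and let $\cC$ be the even part of the category of
$\mathrm{SU}(2)$ at level $p-2$. With $\vartheta=\exp(2\pi\mathrm i/p)$,
\[
  \dim\cC=\frac{p}{(1-\vartheta)(1-\vartheta^{-1})}.
\]
This number divides $p$ and is not divisible by~$p$. So $n=1$, and
Corollary~\ref{cor:integral} applies with
$\K_0(\cC)=\Z[\vartheta+\vartheta^{-1}]$. Kitamura has shown that all
countable modules over this ring are realised
\cite[Theorem~1.4]{Kitamura}. We find that the realisation in $\BootC$ is
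unique up to $\KKC$-equivalence.

For $p=5$, this is the Fibonacci category, with $\tau^2=\mathbf1+\tau$. Its
bootstrap actions on the stabilised Cuntz algebra
$\cO_{m+1}\otimes\mathbb K$ correspond, up to $\KKC$-equivalence, to the
solutions of $x^2=x+1$ in $\Z/m$. Here $r=1$ and $N=5$. The ideal $J$ is
generated by $\tau_+-\tau_-$, where $\tau_\pm$ is $\tau$ with the
half-braiding given by the braiding or its inverse. So a $5$-divisible
action is in $\BootC$ if and only if $A\in\Boot$ and
$[\tau_+]_A=[\tau_-]_A$.
\end{example}

\begin{example}
Let $\cC$ be the even part of the Haagerup subfactor that has four simple
objects. Put $\delta=(3+\sqrt{13})/2$, which is a unit. Then
$K_\cC=\Q(\sqrt{13})$ and $\dim\cC=3\sqrt{13}\,\delta=3(2+3\delta)$. So
$n=3$, and the UCT holds after inverting $S$ if and only if $3\in S$.

The centre has exactly four simple objects with trivial twist, of
dimensions $1$, $1+3\delta$, $2+3\delta$ and $2+3\delta$
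(see~\cite{Izumi2,EG}). The simple objects of $\cC$ are self-dual, so its
fusion ring is commutative and has four real characters. By
Remark~\ref{rem:Lagrangian}, they account for all irreducible
representations of~$\Lambda$. So Corollary~\ref{cor:fewer_generators}
applies with $e=1_1$. Two of the characters are the dimension and its
Galois conjugate. The other two have formal codegree~$3$. They are
rational by~\eqref{eq:different_divides}, because no real quadratic field
is unramified outside~$3$. Thus the $3$-divisible objects of $\BootC$ are
classified by $\K_*(A)$ as a graded module over
\[
  \K_0(\cC)[1/3]\cong\Z[\delta,1/3]\times\Z[1/3]\times\Z[1/3].
\]
\end{example}

\begin{remark}
Three questions remain open here. First, we do not know a fusion category
for which condition~\eqref{it:different} of Theorem~\ref{the:UCT_S} holds
although some prime divisor of~$n$ is not in~$S$. Such a prime would have
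to be wildly ramified in~$K_\cC$. Secondly, when that condition fails, a
UCT needs more generators than the finite-dimensional ones. K\"ohler found
a suitable extra generator for groups of prime order~\cite{Koehler}, and we
have no substitute for it in general. Thirdly, we do not know whether the
second condition in Theorem~\ref{the:criterion} follows from the first one
when $A$ is nuclear.
\end{remark}

\end{document}
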